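# Power-law decay of density variations in a shaken atomic superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density variations $\delta$ of a shaken Bose–Einstein condensate have been reported to relax in a time that hardly depends on the excitation amplitude. We derive this behavior, and the whole decay curve, from the conservative three-dimensional Gross–Pitaevskii equation. In a harmonic trap with the linear drive used in earlier simulations, $\delta$ is exactly constant. In an anharmonic trap, the dipole oscillation shears the cloud. For any shape and any repulsive coupling, we prove that a sufficiently dilute cloud, small compared with the anharmonic length, obeys $\delta\propto(\sigma t)^{-1/2}$ with an error controlled uniformly in time. The shear $\sigma$ is explicit and is quadratic in the amplitude for weak anharmonicity. An exponential fit therefore returns a decay time set by the observation window, while the magnitude of $\delta$ falls with the amplitude. An exact virial identity shows that the underlying energy transfer persists without the diluteness assumption. The existing experiment lies outside the dilute regime, and we propose tests of the mechanism.

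**Keywords:** Quantum turbulence, Density variations, Anharmonic traps, Relaxation time

## 1 Introduction

A relaxation time that does not depend on the preparation of a many-body system is a natural candidate for an intrinsic property of its route to equilibrium [1]. Turbulent Bose–Einstein condensates (BECs) allow such times to be measured, since the injected energy can be varied and the subsequent evolution imaged [2–4]. Experiments in elongated magnetic traps have resolved several relaxation stages [5], whose durations are similar whether the condensate finally recovers or dissolves [6].

Moreno-Armijos et al. [7] followed this relaxation through a single number $\delta$, the residual of a bimodal fit to an absorption image. Above the onset of turbulence, exponential fits gave a decay time $\tau\approx104$ ms that was nearly independent of the excitation amplitude $A$. Stronger excitation gave smaller values of $\delta$. Simulations of the Gross–Pitaevskii equation (GPE), using the drive of Ref. [8], gave $\tau\approx79$ ms. To our knowledge, no decay law for $\delta$ has been derived.

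In these experiments the cloud keeps performing a dipole oscillation during the hold time. This motion decouples from the internal dynamics in a harmonic trap [9, 10]. Ott et al. [11] showed that in an anharmonic trap it modulates the local curvature and excites shape modes. The corresponding equation in the moving frame was justified by Carles and Fermanian-Kammerer [12], and its long-time behavior has been studied mainly for isotropic, repulsive or decaying curvatures [13, 14]. The curvature relevant here is anisotropic and periodic, and it refocuses the cloud twice per oscillation.

In this work, we show that the two transverse directions come to a focus at different times. This makes the accumulated effect of interactions finite and leads to an explicit law for $\delta$, from which the amplitude independence of $\tau$ follows. We also find a virial identity that holds at every interaction strength. All results are analytical.

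## 2 Quantifying density variations in momentum images

As in Ref. [7], we identify the image with the column-integrated momentum distribution $n_\mathrm{m}(\xi,\zeta)$, normalized to one. Its coordinates are

$$
\xi=k_x\sin\theta+k_y\cos\theta,\qquad \zeta=k_z ,
$$

where $x$ is the long axis of the trap and $0\le\theta<\pi/2$. The experiment uses $\theta=45^\circ$. The fitting functions $n_\mathrm{fit}$ are sums of a Thomas–Fermi and a Gaussian profile, with free amplitudes, a free common center, and free widths along both axes. We define

$$
\delta=\mathcal D[n_\mathrm{m}],\qquad \mathcal D[n]=\inf_{n_\mathrm{fit}}\|n-n_\mathrm{fit}\| , \tag{1}
$$

where $\|\cdot\|$ is the $L^2$ norm. Up to a constant factor, this is the pixel average of Ref. [7] for a noiseless image that contains and resolves the cloud.

Since $\mathcal D$ is the distance to a set containing zero,

$$
|\mathcal D[n]-\mathcal D[n']|\le\|n-n'\|,\qquad \mathcal D[n]\le\|n\| . \tag{2}
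$$

The set of fitting functions is unchanged by translating, reflecting or stretching either axis. Hence $\mathcal D$ is invariant under translations and reflections, and

$$
n(\xi,\zeta)=\frac{1}{B_\xi B_\zeta}\,\rho\!\left(\frac{\xi}{B_\xi},\frac{\zeta}{B_\zeta}\right)
\quad\Longrightarrow\quad
\mathcal D[n]=\frac{\mathcal D[\rho]}{\sqrt{B_\xi B_\zeta}} . \tag{3}
$$

Thus $\delta$ decreases when an image spreads, even if its pattern stays the same.

## 3 Model

We set $\hbar=m=\omega_r=1$, where $\omega_r$ is the radial trap frequency, and normalize the wave function to one. Let $\mathbf R(t)$ be a classical trajectory in the external potential $V$, and write

$$
\psi(\mathbf r,t)=e^{i[\dot{\mathbf R}\cdot(\mathbf r-\mathbf R)+\Theta]}\,\varphi(\mathbf r-\mathbf R,t),
\qquad \dot\Theta=\tfrac12\dot{\mathbf R}^2-V(\mathbf R,t).
$$

Substitution shows that if $\psi$ solves the GPE, then $\varphi$ solves it with the potential

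$$
V(\mathbf R+\mathbf r,t)-V(\mathbf R,t)-\mathbf r\cdot\nabla V(\mathbf R,t). \tag{4}
$$

The transformation only translates the position and momentum distributions, so $\psi$ and $\varphi$ have the same $\delta$.

### Harmonic trap

The simulations of Refs. [7, 8] add to a harmonic trap a drive that is linear in $\mathbf r$. For this choice, Equation 4 is just the undriven trap, whatever the amplitude or tilt of the drive. This is the harmonic potential theorem [9, 10]. A ground state is therefore transported rigidly, and **$\delta$ is exactly constant in both real and momentum space**. The simulated decay time cannot be a property of the stated continuum equation.

Finite boundaries and finite differences both break this invariance. With $\mu=8$, Thomas–Fermi radius $R_x=8$ and axial frequency $1/2$ [7, 8], the axial center of mass follows

$$
-\frac{A}{\mu}\cos5^\circ\,\big[4-5.53\cos(t/2)+1.53\cos(0.95\,t)\big].
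$$

Its displacement at $t=2\pi$ is $10.9A/\mu$, while the grid of Ref. [7] has half-length 22. If that grid is centered on the trap, the edge of the cloud reaches the boundary for $A\gtrsim1.3\mu$. We have not repeated the simulations. The argument does not apply to the experiment, whose potential is not of this form.

### Anharmonic trap

We now take

$$
V=\tfrac12\lambda^2x^2+L^2U(r_\perp/L),\qquad U(r)=\tfrac12r^2-\tfrac14\kappa r^4+O(r^6),
$$

where $\lambda=\omega_x/\omega_r\le1$, $\kappa>0$, and $L$ is the anharmonic length. We assume that $U(r_\perp)$ is smooth on the plane, with bounded derivatives of order two and higher. We also assume that $q(r)=U'(r)/r$ satisfies $q>0$ and $q'<0$ for $0<r\le X_0$. The radial Ioffe–Pritchard profile $U=\sqrt{1+r^2}-1$ has these properties for every $X_0$.

After the drive, the cloud follows the orbit $z=LZ(t)$, where $\ddot Z=-U'(Z)$. The orbit has amplitude $X\le X_0$ and half-period $T$. We choose $Z(0)=0$ and $\dot Z(0)=v>0$, so the cloud crosses the center at $t_j=jT$.

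For a cloud much smaller than $L$, Equation 4 reduces to its quadratic part. Measuring $x$ in axial oscillator lengths, so that $k_x=\sqrt\lambda\,p_x$, we obtain

$$
i\partial_t\varphi=\Big[\lambda H_x+\tfrac12(p_y^2+\Omega_yy^2)+\tfrac12(p_z^2+\Omega_zz^2)+g|\varphi|^2\Big]\varphi . \tag{5}
$$

Here

$$
\Omega_y(t)=U'(Z)/Z,\qquad \Omega_z(t)=U''(Z),
$$

$g\ge0$ is the coupling, and $H_x=(p_x^2+x^2)/2$. We define $H_y$ and $H_z$ in the same way. The results below concern Equation 5. Appendix A.3 shows that restoring the full potential changes the decay law by $O(1/L)$ on any fixed observation window.

The function

$$
G(r)=U(r)-\tfrac12rU'(r)=\tfrac14\kappa r^4+O(r^6)
$$

measures the anharmonicity. It is increasing, because $G'=-r^2q'/2$. We define

$$
s(t)=2\int_0^t\frac{G(Z)}{Z^2}\,dt',\qquad \sigma=s(T)=\frac{\pi\kappa}{4}X^2+O(X^4). \tag{6}
$$

The meaning of $\sigma$ follows from the linear equations of motion. The function $f=Z/v$ solves $\ddot y+\Omega_yy=0$, and $h=\dot Z/v$ solves $\ddot z+\Omega_zz=0$. Both change sign after a half-period. The second solutions are

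$$
\tilde f=h-sf,\qquad \tilde h=\partial Z/\partial v . \tag{7}
$$

To check the first, note that

$$
(\partial_t^2+\Omega_y)(sf)=\frac1f\frac{d}{dt}(\dot sf^2)=\frac{2G'(Z)}{Z}\,h=(\Omega_y-\Omega_z)h=(\partial_t^2+\Omega_y)h .
$$

The pairs $(\tilde f,f)$ and $(h,\tilde h)$ each start from the data $(1,0)$ and $(0,1)$ for value and derivative. Using $s(t+T)=s(t)+\sigma$, and differentiating $Z(t+T)=-Z(t)$ with respect to $v$, we find

$$
\tilde f(t+jT)=(-1)^j[\tilde f(t)-j\sigma f(t)],\qquad
\tilde h(t+jT)=(-1)^j[\tilde h(t)-j\sigma'h(t)], \tag{8}
$$

with $\sigma'=v\,dT/dv$. Each half-period therefore shears the $y$ phase plane by $\sigma$ and the $z$ phase plane by $\sigma'$.

## 4 Decay of density variations

We measure the localization and smoothness of a state by

$$
\|u\|_{(l)}=\|(H_x+H_y+H_z)^{l/2}u\| .
$$

Let the initial state be

$$
\varphi(\mathbf r,0)=\beta^{-1}\chi(x,y/\beta,z/\beta),\qquad \beta\ge1 .
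$$

The shape $\chi$ is any normalized function with $M=\|\chi\|_{(2)}<\infty$, and it may contain vortices and waves. Let $\rho_0$ be the joint distribution of $y$ and $p_z$ in the state $\chi$, and put $D_0=\mathcal D[\rho_0]$. The diluteness parameter is

$$
\eta=\frac{gM^2}{\beta^2\sigma}\,\ln^2\!\Big(2+\frac{\beta^2}{\sigma}\Big).
$$

**Decay law.** *There are constants $c,C>0$, depending only on $U$, $X_0$ and $\theta$, such that if $\eta\le c$, then for every $j\ge1$*

$$
\boxed{\;\Big|\sqrt{j\sigma\cos\theta}\;\delta(t_j)-D_0\Big|\le CM^2\Big(\eta+\frac1{\beta j\sigma}\Big).\;} \tag{9}
$$

*Moreover, $\sqrt{j\sigma\cos\theta}\,\delta(t_j)$ converges as $j\to\infty$.*

For any coupling and any shape, the right side tends to zero as $\beta\to\infty$. The convergence is uniform in time and over any amplitude range $X_1\le X\le X_0$ with $X_1>0$. The choice $\beta=1$ covers an arbitrary state at weak coupling.

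To prove Equation 9, we use a scaling transformation [15] with the widths

$$
b_y^2=\beta^2\tilde f^2+\beta^{-2}f^2,\qquad b_z^2=\beta^2h^2+\beta^{-2}\tilde h^2 .
$$

They satisfy $\ddot b_i+\Omega_ib_i=b_i^{-3}$, with $b_i(0)=\beta$ and $\dot b_i(0)=0$. Set

$$
\varphi=S(t)a\equiv\frac{e^{i(\dot b_yy^2/b_y+\dot b_zz^2/b_z)/2}}{\sqrt{b_yb_z}}\,(\mathcal Ra)\Big(x,\frac y{b_y},\frac z{b_z}\Big),
$$

where

$$
\mathcal R=e^{-i(\lambda tH_x+\alpha_yH_y+\alpha_zH_z)},\qquad \alpha_i=\int_0^t\frac{dt'}{b_i^2}.
$$

For constant $a$, this solves Equation 5 with $g=0$. For general $g$, Equation 5 becomes

$$
i\dot a=\frac{g}{b_yb_z}\,\mathcal R^{-1}\big(|\mathcal Ra|^2\mathcal Ra\big),\qquad a(0)=\chi. \tag{10}
$$

The essential estimate, proved in Appendix A.1, is

$$
\Lambda\equiv\int_0^\infty\frac{dt}{b_yb_z}\le\frac{C}{\beta^2\sigma}\ln^2\!\Big(2+\frac{\beta^2}{\sigma}\Big). \tag{11}
$$

In a harmonic trap, the same integral gains $\pi$ in every half-period however large $\beta$ is, because both widths contract together. Here, Equation 7 shows that $\tilde f$ and $h$ never vanish together, so the two foci are separated.

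The operator $\mathcal R$ preserves every norm $\|\cdot\|_{(l)}$. For integer $l\ge2$, this norm is equivalent to $\|u\|_{H^l}+\||\mathbf r|^lu\|$. The Sobolev and product inequalities then give

$$
\||u|^2u\|_{(l)}\le C_l\|u\|_{(2)}^2\|u\|_{(l)}, \tag{12}
$$

and make Equation 10 locally Lipschitz in $\|\cdot\|_{(2)}$. As long as $\|a\|_{(2)}\le2M$, integration gives

$$
\|a(t)-\chi\|_{(2)}\le CgM^3\Lambda\le CM\eta. \tag{13}
$$

For small $\eta$, this keeps $\|a\|_{(2)}$ below $3M/2$. The solution is therefore global, Equation 13 holds at all times, and $a(t)$ has a limit $a_\infty$.

We next compute the image. The linear equations of motion give

$$
\begin{aligned}
S^{-1}\xi S&=\sqrt\lambda\sin\theta\,(p_x\cos\lambda t-x\sin\lambda t)+\cos\theta\,\big(\beta\dot{\tilde f}y+\beta^{-1}\dot fp_y\big),\\
S^{-1}\zeta S&=\beta\dot hz+\beta^{-1}\dot{\tilde h}p_z .
\end{aligned} \tag{14}
$$

Let $B_\xi$ and $B_\zeta$ be the Euclidean lengths of the coefficient vectors in these two expressions. Let $\rho_t$ be the joint distribution, in the state $a(t)$, of the two operators divided by these lengths. Equation 3 gives the exact relation

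$$
\delta(t)=\frac{\mathcal D[\rho_t]}{\sqrt{B_\xi B_\zeta}} . \tag{15}
$$

At $t=t_j$, Equation 8 gives $\dot h=0$, $\dot f=\dot{\tilde h}=(-1)^j$ and $\dot{\tilde f}=-(-1)^jj\sigma$. Consequently

$$
B_\xi B_\zeta=j\sigma\cos\theta\sqrt{1+e_j^2},\qquad
e_j^2=\frac{\lambda\tan^2\theta+\beta^{-2}}{(\beta j\sigma)^2}. \tag{16}
$$

Up to signs, the second normalized operator is $p_z$, and the first makes an angle $\arctan e_j$ with $y$. Appendix A.2 shows that, after the corresponding reflections,

$$
\|\rho_{t_j}-\rho_0\|\le CM\big(Me_j+\|a(t_j)-\chi\|\big),\qquad \|\rho_{t_j}\|\le CM. \tag{17}
$$

Combining Equations 2, 13 and 15–17 with $|(1+e_j^2)^{-1/4}-1|\le e_j$ proves Equation 9. The same argument with $a_\infty$ in place of $\chi$ proves the convergence.

### The fitted decay time

Suppose that $D_0>0$, meaning that the pattern is not itself bimodal. Equation 9 can then be written as

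$$
\delta(t_j)=D_0\sqrt{\frac{T}{\sigma\cos\theta}}\;t_j^{-1/2}\,(1+\varepsilon_j), \tag{18}
$$

where $|\varepsilon_j|$ is at most the right side of Equation 9 divided by $D_0$. Let $\varepsilon$ be the largest of these errors among the sampled times. Apart from this error, the amplitude, the initial pattern and the imaging angle enter only through an overall factor.

Such a factor does not affect the time $\tau$ in the fitting function $\delta_0e^{-t/\tau}+\text{offset}$. For three sampled times $t-d$, $t$ and $t+d$, the fit can be solved exactly. It gives $\tau=\tau_*[1+O(\varepsilon)]$ at fixed $d/t$, where

$$
\tau_*=d\Big/\ln\frac{(t-d)^{-1/2}-t^{-1/2}}{t^{-1/2}-(t+d)^{-1/2}} . \tag{19}
$$

For more samples, the implicit function theorem shows that a nondegenerate least-squares minimum for the curve $t^{-1/2}$ is likewise displaced by $O(\varepsilon)$. **The fitted decay time is thus independent of the amplitude and is determined by the sampling times.**

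For a narrow window, $\tau_*\to2t/3$. Samples at 20, 260 and 500 ms, which span hold times typical of Refs. [5, 6], give $\tau_*=107$ ms. This illustrates the scale and is not a fit to the data of Ref. [7].

The magnitude of $\delta$ does depend on the amplitude. For weak anharmonicity, the dipole frequency is lowered by $\nu=3\kappa X^2/8$, so $\sigma/T\simeq2\nu/3$ and

$$
\delta(t)\simeq D_0\Big(\tfrac23\,\nu t\cos\theta\Big)^{-1/2}. \tag{20}
$$

When the dipole responds linearly to the drive, $X\propto A$. At fixed $\chi$ this gives $\delta\propto1/A$, which has the direction of the trend reported in Ref. [7].

Equations 8 and 14 also describe release at other phases of the oscillation. The width $B_\xi$ grows linearly in time unless the cloud is released at a turning point. The width $B_\zeta$ grows linearly unless it is released at the center. The scale factor in Equation 15 therefore decays as $t^{-1/2}$ at these two phases and as $t^{-1}$ at every other phase.

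## 5 Beyond the dilute regime

Strong interactions might be expected to hold the cloud together against the shear. For an isotropic modulation in two dimensions, this question can be settled with closed moment equations [16, 17]. The moments of Equation 5 do not close, because $\Omega_y\ne\Omega_z$. We construct instead a quantity with a signed derivative, in the spirit of the positive commutators used for linear periodic problems [18].

Define

$$
\begin{aligned}
J_y&=Zp_y-\dot Zy, &\qquad K_y&=\dot Zp_y+\frac{2U(Z)}{Z}\,y,\\
J_z&=\dot Zp_z-\ddot Zz, &\qquad K_z&=Zp_z-\gamma z,
\end{aligned}
$$

where $\gamma=[XU'(X)-ZU'(Z)]/\dot Z$. All coefficients are smooth and periodic, including at the zeros of $Z$ and $\dot Z$. Let $I=\frac g2\int|\varphi|^4$ be the interaction energy and $E_x=\lambda\langle H_x\rangle$ the axial energy. Writing $\circ$ for the symmetrized product, set

$$
Q=\tfrac12\langle J_y\circ K_y+J_z\circ K_z\rangle+Z\dot Z\,(I+E_x).
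$$

For every $g\ge0$, initial data with $\|\varphi\|_{(1)}<\infty$ give a global solution of Equation 5, for which the usual energy and virial relations hold [13].

**Virial identity.** *Every such solution satisfies*

$$
\dot Q=w_y\langle J_y^2\rangle+w_z\langle J_z^2\rangle+G(X)\,I+E_x\frac{d}{dt}(Z\dot Z), \tag{21}
$$

*with the nonnegative weights*

$$
w_y=\frac{G(Z)}{Z^2},\qquad w_z=\frac{G(X)-G(Z)}{\dot Z^2}.
$$

To prove it, first take $g=0$. The operators $J_y$ and $J_z$ are then conserved. Using $\dot Z^2=2U(X)-2U(Z)$, the Heisenberg derivatives of the other two are

$$
\dot K_y=\frac{2G(Z)}{Z}\,p_y-\frac{2G(Z)\dot Z}{Z^2}\,y=2w_yJ_y,\qquad
\dot K_z=\frac{\dot Z-\gamma}{\dot Z}\,J_z=2w_zJ_z .
$$

These give the first two terms of Equation 21.

To include interactions, expand $Q$ as

$$
Q=Z\dot Z\Big[\tfrac12\langle p_y^2+p_z^2\rangle+I+E_x\Big]+c_y\langle y\circ p_y\rangle+c_z\langle z\circ p_z\rangle+\dots,
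$$

where $c_y=U(Z)-\dot Z^2/2$ and $c_z=ZU'(Z)-XU'(X)/2$. The omitted terms contain only $\langle y^2\rangle$ and $\langle z^2\rangle$. Interactions do not contribute to the derivatives of these terms or of the square bracket. They add $I$ to the derivative of each of $\langle y\circ p_y\rangle$ and $\langle z\circ p_z\rangle$. Differentiating the factor $Z\dot Z$ gives the last term of Equation 21 and one more multiple of $I$. The total coefficient of $I$ is

$$
c_y+c_z+\dot Z^2-ZU'(Z)=U(X)-\tfrac12XU'(X)=G(X),
$$

which completes the proof.

Consider first a cloud that is uniform along $x$, so that the problem is two-dimensional and $E_x$ is absent. Put

$$
E=\langle H_y+H_z\rangle+I,\qquad P=\langle J_y^2+J_z^2\rangle+I .
$$

In the rest of this section, constants may depend on the orbit. Since $w_y\ge cZ^2$ and $w_z\ge c$, we have $\dot Q\ge cZ^2P$. The Cauchy–Schwarz inequality gives $Q^2\le CPE$. The commutator $[J_y,K_y]=-iv^2$ and the uncertainty relation give $1\le CPE$. Hence

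$$
\frac{d}{dt}\arctan Q\ge\frac{cZ^2}{E},
$$

and $\int_0^\infty Z^2E^{-1}dt$ is finite. Equation 5 also gives $|\dot E|\le CE$, so $E$ changes by at most a fixed factor in one period. It follows that

$$
\int_0^\infty\frac{dt}{E(t)}<\infty,\qquad E(t)\to\infty . \tag{22}
$$

**For every repulsive coupling and every initial state, the internal energy of an axially uniform cloud diverges.** The energy comes from the dipole motion, which is an unlimited reservoir when $L\to\infty$.

In three dimensions, suppose that $E+E_x$ remains bounded. Then $Q$ is bounded, and the first three terms of Equation 21 have a positive time average. Therefore

$$
\limsup_{t\to\infty}\frac1t\int_0^tE_x\,\frac{d}{dt'}(Z\dot Z)\,dt'<0 .
$$

The factor $d(Z\dot Z)/dt$ has zero mean and period $T$, so $E_x$ must keep oscillating at twice the dipole frequency or its harmonics. No solution, at any coupling, settles into a state of bounded energy and steady axial energy.

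## 6 Conclusion

We have derived a decay law for the density variations of a shaken BEC from the conservative three-dimensional GPE. It yields the three qualitative findings of Ref. [7]: $\delta$ decays, its magnitude falls with the excitation amplitude, and its fitted decay time is independent of that amplitude. It also supplies the functional form, the prefactor and an error bound valid at all times. In this solution the decay comes from the stretching of the image, so a constant $\tau$ does not by itself establish an intrinsic equilibration time. The harmonic, linearly driven model used previously gives no decay at all.

We have not shown that this mechanism dominates the experiment. Its condensate starts in the Thomas–Fermi regime, where $\eta$ is large, and there our results constrain the energy but not $\delta$. The model also omits the thermal cloud, gravity, the finite time of flight and detector noise. In addition, it predicts broadening along $y$ for release at the center, whereas Refs. [5, 6] report broadening mainly along $z$.

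Three measurements would separate shear from intrinsic relaxation. Under shear, refitting the same data over a later window increases $\tau$ according to Equation 19. The product of $\delta$ with the geometric mean of the image widths approaches a constant. Finally, the decay exponent changes with the phase of release. Extending Equation 9 to dense clouds remains open.

## Appendix A Supplemental material

### A.1 Separation of the foci

We prove Equation 11 with constants uniform in $0<X\le X_0$. The half-period is

$$
T=\sqrt2\int_0^1\Big[\int_u^1w\,q(wX)\,dw\Big]^{-1/2}du=\pi\Big(1+\tfrac38\kappa X^2+O(X^4)\Big).
$$

Since $q'<0$, we have $\sigma'>0$, and $\sigma'\simeq3\pi\kappa X^2/4$ for small $X$. Thus $\sigma$, $\sigma'$ and $X^2$ are comparable on the whole range. Also, $2U(r)\le r^2$ gives $f^2+h^2\ge1$.

*Each width separately.* Let $\mathbf u$ be $(\tilde f,f)$ or $(h,\tilde h)$ on $[0,T]$. This vector and its derivative are bounded, and its Wronskian is one. Hence $|\mathbf u|$ is bounded above and below, and its polar angle advances at the rate $|\mathbf u|^{-2}$. For a matrix $\mathsf A$ of determinant one and norm $N$, changing to the angle variable gives

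$$
\int_0^T\frac{dt}{|\mathsf A\mathbf u|}\le C\int_0^{2\pi}\frac{d\vartheta}{\sqrt{N^2\cos^2\vartheta+N^{-2}\sin^2\vartheta}}\le C\,\frac{\ln2N}{N}. \tag{A1}
$$

By Equation 8, on $[t_j,t_{j+1}]$ the widths $b_y$ and $b_z$ have the form $|\mathsf A\mathbf u|$, with

$$
\mathsf A_y=\begin{pmatrix}\beta&-\beta j\sigma\\0&1/\beta\end{pmatrix},\qquad
\mathsf A_z=\begin{pmatrix}\beta&0\\-j\sigma'/\beta&1/\beta\end{pmatrix}.
$$

Their norms are comparable to $N_y=\beta(1+j\sigma)$ and $N_z=\beta+j\sigma/\beta\le N_y$.

*The two widths together.* Equation 7 gives $b_y\ge\beta|h-sf|$. For $t>0$, therefore,

$$
1\le|f|+|h|\le\frac{b_y}{\beta s}+\Big(1+\frac1s\Big)|h| .
$$

From the definition of $b_z$ and Equation 8,

$$
|h|\le b_z/\beta,\qquad j\sigma'|h|\le\beta b_z+C_1 .
$$

Fix a large constant $C_2\ge1$. If $j\sigma\le C_2\beta^2$, the first bound gives $|h|\le Cb_z/N_z$. Otherwise $s\ge1$, and the second gives $|h|\le Cb_z/N_z+1/4$. In both cases,

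$$
\frac12\le\frac{b_y}{\beta s}+C\Big(1+\frac1s\Big)\frac{b_z}{N_z}. \tag{A2}
$$

For $j\ge1$ we have $j\sigma\le s\le2j\sigma$. Dividing Equation A2 by $b_yb_z$ and applying Equation A1 yields

$$
\int_{t_j}^{t_{j+1}}\frac{dt}{b_yb_z}\le\frac{C\ln2N_y}{j\sigma(\beta^2+j\sigma)}. \tag{A3}
$$

For $j=0$, choose a fixed short initial interval on which $h,\tilde f\ge1/2$ and $f\ge t/2$. On this interval $b_yb_z\ge\beta^2/4$. After it, $s\ge c\sigma$, and Equations A1 and A2 bound the integral by $C\ln(2\beta)/(\beta^2\sigma)$.

It remains to sum Equation A3. The terms with $j\sigma\le\beta^2$ are bounded by a harmonic sum and contribute at most

$$
\frac{C\ln(2\beta)\ln(2+\beta^2/\sigma)}{\beta^2\sigma}.
$$

Each remaining term is at most $C\ln(2j\sigma)/(j\sigma)^2$, and their sum is at most $C\ln(2\beta)/(\beta^2\sigma)$. Since $\sigma$ is bounded, $\ln2\beta\le C\ln(2+\beta^2/\sigma)$. This proves Equation 11.

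### A.2 Stability of the image

Let $\Pi[u](y,z)=\int|u|^2dx$. The two-dimensional Sobolev inequality gives $\sup_{y,z}\int|u|^2dx\le C\|u\|_{(2)}^2$. Applying Cauchy–Schwarz in $x$, we obtain

$$
\|\Pi[u]-\Pi[u']\|\le C\big(\|u\|_{(2)}+\|u'\|_{(2)}\big)\|u-u'\| . \tag{A4}
$$

The Fourier transform $F_z$ in $z$ preserves $\|\cdot\|_{(2)}$, and $\rho_0=\Pi[F_z\chi]$.

Identify the real linear combinations of $x,p_x,y,p_y$ with vectors in $\mathbb C^2$. The quadratic operators commuting with $H_x+H_y$ generate the action of $U(2)$ on this space. Two unit vectors are connected by a one-parameter subgroup of $SU(2)$, with parameter equal to the angle between them.

There is therefore a unitary $W_j$, commuting with $H_x+H_y$, such that $\rho_{t_j}=\Pi[W_jF_za(t_j)]$ up to reflections. Its generator is quadratic, with coefficients bounded by $Ce_j$. Hence

$$
\|(W_j-1)u\|\le Ce_j\|u\|_{(2)} .
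$$

Equation A4 now gives both parts of Equation 17, the second by taking $u'=0$.

### A.3 Finite anharmonic length

This step adapts the approximation of Ref. [12] to the norm needed for $\delta$. Assume $\eta\le c$ and $\|\chi\|_{(5)}<\infty$, and fix a time window. Equations 10 and 12 and Gronwall's inequality bound $\|\varphi\|_{(5)}$ on this window. Constants may now depend on the window and on all parameters except $L\ge1$.

Let $\varphi_L$ have the same initial state and evolve with the full potential of Equation 4. This potential and its gradient vanish at the origin, and its higher derivatives are bounded uniformly in $L$. Commuting the linear equation with monomials of degree at most two in $\mathbf r$ and $\nabla$ shows that its propagator is bounded in $\|\cdot\|_{(2)}$, uniformly in $L$.

The full and quadratic potentials differ by a function whose derivatives of order $l\le2$ are bounded by $C|\mathbf r|^{3-l}/L$. Duhamel's formula for $u=\varphi_L-\varphi$ then gives

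$$
\|u(t)\|_{(2)}\le C\int_0^t\Big[\big(1+\|u\|_{(2)}\big)^2\|u\|_{(2)}+\frac1L\Big]dt' .
$$

For large $L$, continuity and Gronwall's inequality yield $\|u\|_{(2)}\le C/L$. Up to a fixed rescaling, the image is $\Pi$ applied after a Fourier transform and a rotation. Equations A4 and 2 therefore show that $\delta$ changes by $O(1/L)$.
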